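\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\OrientSh}{OrientSh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\KS}{KS}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Vector Fields with Robust Oriented Shadowing:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pilyugin and Tikhomirov proved that, after an exceptional class $\Bb$ is removed, the $C^1$-interior of the set of vector fields with the oriented shadowing property is the set of structurally stable fields. We give a short proof in which rest points and closed trajectories are handled by one obstruction: a hyperplane whose forward images are not dense. We also give a short proof of their result that the class $\Bb$ has to be removed. Bibliography: 14 titles.
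\end{abstract}

\section{Introduction}

Structurally stable systems have the shadowing property. The converse is false, but it comes close to being true if shadowing is required to persist under $C^1$-small perturbations (see the monograph \cite{PilSak}). Robust shadowing implies structural stability for diffeomorphisms, by Sakai \cite{Sak} (see also \cite{PRS}), and for vector fields without rest points, by Lee and Sakai \cite{LeeSak}. Pilyugin and Tikhomirov \cite{PT} treated fields with rest points and discovered an exceptional class. The purpose of this paper is to simplify the proof of their theorem.

We begin with the definitions. Let $X$ be a $C^1$ vector field on a smooth closed Riemannian $n$-manifold $M$. We write $\phi$ for its flow and $O(x)$ for the trajectory of a point $x$. A \emph{$d$-pseudotrajectory} is a possibly discontinuous map $g:\RR\to M$ with
$$
\dist(g(\tau+t),\phi(t,g(\tau)))<d,\quad \tau\in\RR,\ t\in[0,1].
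$$
It is \emph{$\ep$-shadowed} if, for some $x\in M$ and some increasing homeomorphism $h$ of $\RR$ (a \emph{reparametrization}),
$$
\dist(g(t),\phi(h(t),x))<\ep,\quad t\in\RR.
$$
We write $X\in\OrientSh$ if every $\ep>0$ admits a $d>0$ such that all $d$-pseudotrajectories are $\ep$-shadowed. The symbol $\Int^1$ stands for the interior in the $C^1$ topology, and $\Ss$ for the set of structurally stable fields.

The class $\Bb$ consists of the fields with hyperbolic rest points $p$ and $q$, possibly equal, such that

(1) among the eigenvalues of $DX(q)$ in the left half-plane, those nearest to the imaginary axis form one simple nonreal conjugate pair;

(2) the same holds for the eigenvalues of $DX(p)$ in the right half-plane;

(3) $W^u(q)$ and $W^s(p)$ meet nontransversally at some point.
\medskip

{\bf Theorem 1} \cite{PT}{\bf. } $\Int^1(\OrientSh\setminus\Bb)=\Ss$.
\medskip

The proof in \cite{PT} excludes a nontransverse intersection by a succession of perturbations followed by cone estimates. It distinguishes rest points, closed trajectories with a real weakest multiplier, and closed trajectories with a complex one, and it has subcases according to dimensions. The later work \cite{GLT} on $\Omega$-stability follows a similar strategy.

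We replace this analysis by one criterion (Lemma 3) and a few lines of linear algebra (Lemma 4). After linearization, a single perturbation produces a field that either lies in $\Bb$ or violates the criterion. We do not need to preserve the intersection while linearizing, and we prove the required perturbation lemma in full.

From \cite{PT} we keep the reduction to Kupka--Smale fields, the idea of linearizing the field and flattening the unstable manifold, the test pseudotrajectories, and the use of multipliers with rational arguments. A linear functional that annihilates both invariant manifolds was used for Lipschitz shadowing by Tikhomirov \cite{Tikh}.
\medskip

{\bf Theorem 2} \cite{PT}{\bf. } {\em For $M=S^2\times S^2$, we have} $\Int^1(\OrientSh)\cap\Bb\ne\emptyset$.
\medskip

Here the mechanism is that of \cite{PT} (see also \cite{TikhEx}): trajectories spiral near the two saddles, and a planar crossing argument matches the two spirals. We replace the classification of pseudotrajectories by a compactness argument with broken trajectories, a notion from Morse theory, and we use a simpler field. The additional result of \cite{PT} on orbital shadowing for nonsingular fields is not considered.

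Theorem 1 is proved in Sec.~2. Section 3 and the Appendix, which are independent of Sec.~2, contain the proof of Theorem 2.

\section{Proof of Theorem 1}

Let $\Per(X)$ be the set of rest points and closed trajectories of $X$. We write $X\in\KS$ (Kupka--Smale) if they are all hyperbolic and their stable and unstable manifolds are transverse. As in \cite{PT}, we quote two global theorems:
$$
\Int^1(\KS)=\Ss\ \ \text{(Gan \cite{Gan})},\qquad
\Ss\subset\OrientSh\ \ \text{(Pilyugin \cite{Pil})}.
$$
They show that $\Ss$ is an open subset of $\OrientSh\setminus\Bb$, and they reduce Theorem~1 to the inclusion
\begin{equation}\label{goal}
\Int^1(\OrientSh\setminus\Bb)\subset\KS .
\end{equation}

To prove (\ref{goal}), we use only the stable manifold theorem \cite{PdM}, in the following form. If $q\in\Per(X)$ is hyperbolic, then every point whose negative semitrajectory stays in a certain neighborhood of $q$ lies on an embedded local unstable manifold $W^u_{loc}(q)$. Compact parts of $W^u(q)$ and $W^s(q)$ depend continuously on the field in the $C^1$ topology.

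Convergence of fields always means $C^1$ convergence, and statements about sequences are meant for large $k$. Fix a smooth function $\chi$ that is supported in the open unit ball and equals $1$ near $0$. If $R$ is a $C^1$ map with $R(0)=0$, then the mean value theorem gives
\begin{equation}\label{cut}
\limsup_{\delta\to0}\|\chi(\cdot/\delta)R\|_{C^1}\le \mathrm{const}\,\|DR(0)\|.
\end{equation}

We start with a version of the Pugh--Robinson perturbation \cite{PR}. Let $\Sigma$ be a smooth closed disk transverse to $X$, identified with the unit ball of $\RR^{n-1}$. Let $\Sigma$ and $\tau>0$ be so small that $\phi$ embeds the cylinder $[0,\tau]\times\Sigma$ in a chart, identified with $\RR^n$.
\medskip

{\bf Lemma 1. }{\em Let $X_k\to X$ have flows $\phi_k$, and put $Q_k=\phi_k([0,\tau]\times\Sigma)$. Let $f_k$ be germs of $C^1$ maps of $\Sigma$ at points $r_k$, where
$$
r_k\to0,\qquad f_k(r_k)\to0,\qquad Df_k(r_k)\to I.
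$$
Then there are fields $Y_k\to X$, equal to $X_k$ outside $Q_k$, such that the $Y_k$-trajectory of every $x\in\Sigma$ near $r_k$ leaves $Q_k$ at the point $\phi_k(\tau,f_k(x))$.}
\medskip

{\em Proof.} Write $f_k(x)=x+c_k+R_k(x-r_k)$ with $R_k(0)=0$. By (\ref{cut}), for sufficiently small $\delta_k$ the maps
$$
x+\chi(x)c_k+\chi((x-r_k)/\delta_k)R_k(x-r_k)
$$
extend our germs, equal the identity near $\partial\Sigma$, and tend to the identity in $C^1$. Denote these diffeomorphisms of $\Sigma$ again by $f_k$. Take a smooth function $\beta(t)$ equal to $0$ near $0$ and to $1$ near $\tau$, and set
$$
\Psi_k(t,x)=(1-\beta(t))\,\phi_k(t,x)+\beta(t)\,\phi_k(t,f_k(x)).
$$
Then $\Psi_k\to\phi$ in $C^1$. Since $\partial_t\phi_k=X_k\circ\phi_k$, we also have $\partial_t\Psi_k\to X\circ\phi$ in $C^1$. Thus $\Psi_k$ is an embedding. It maps the boundary of the cylinder onto $\partial Q_k$, so its image is $Q_k$. Near that boundary, the curves $t\mapsto\Psi_k(t,x)$ are trajectories of $X_k$. Hence we can take $Y_k=\partial_t\Psi_k\circ\Psi_k^{-1}$ on $Q_k$. \qed
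\medskip

The following notation covers both kinds of $p\in\Per(X)$.

If $p$ is a rest point, then $V$ is a coordinate ball centered at $p$, the \emph{matrix of $p$} is $DX(p)$, and $A^t=\exp(tDX(p))$ with $t\in\RR$.

If $p$ is a closed trajectory, then $V$ is a small transverse disk centered at a point of $p$, the \emph{matrix of $p$} is the derivative $A$ of the first return map $\sigma$ at the center, and the exponent in $A^t$ runs over $\Z$.

In both cases, we identify $V$ with a ball about $0$ in a space $\RR^m$. We call $X$ \emph{linear at $p$} if the field (respectively, the map $\sigma$) is linear near $0$.

Any matrices $P_k$ converging to the matrix of $p$ are realized by fields $X_k\to X$ that are linear at $p$ and equal $X$ outside a prescribed neighborhood of $p$. For a rest point, add $\chi(x/\delta_k)(P_kx-X(x))$ to $X$ and use (\ref{cut}). For a closed trajectory, apply Lemma 1 to the constant sequence $X$ and the germs $f_k=\sigma^{-1}\circ P_k$ at $0$; the trajectory $p$ survives because $\Psi_k(t,0)=\phi(t,0)$.

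If $X$ is linear at $p$, then every sufficiently small neighborhood $U$ of $p$ has two properties.

(L1) As long as the trajectory of $x\in U\cap V$ stays in $U$, in either direction of time, it meets $V$ successively at the points $A^tx$.

(L2) For some $a>0$, all pieces of $A$-orbits in the ball $\{|x|\le a\}$ are traced by arcs of trajectories lying in one compact subset of $U$.

Note also that points converging to a point of $V$ can be moved into $V$ along their trajectories, in times tending to zero.
\medskip

{\bf Lemma 2. }{\em If $X\in\Int^1(\OrientSh)$, then every $p\in\Per(X)$ is hyperbolic.}
\medskip

{\em Proof.} Suppose that $p$ is not hyperbolic. Keeping its matrix, we may assume that $X$ is linear at $p$. The vectors with bounded full $A$-orbits form a subspace $E\ne0$. Considering a basis of $E$, we get $|A^tx|\le C|x|$ for all $x\in E$ and all $t$. Take $v\in E$ with $0<C|v|\le a$ and put
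$$
v_j=\frac jk\,A^{j-k}v,\quad j=0,\dots,k.
$$
Let $g_k$ follow $p$ in negative time. Then, for $j=0,\dots,k-1$, let it follow the flow from $v_j$ to $A^1v_j$ and jump to $v_{j+1}$. After that, let it follow the trajectory of $v_k=v$. The jumps are at most $a/k$, and the times between them are bounded away from zero. Hence the $g_k$ are shadowed with errors tending to zero.

By (L2), the shadowing trajectories lie in $U$. They meet $V$ at points $x_k\to0$ and $z_k\to v$. By (L1), $x_k\in E$ and $z_k$ lies on the $A$-orbit of $x_k$. Therefore $|z_k|\le C|x_k|\to0$, a contradiction. \qed
\medskip

Now let $p$ be hyperbolic, with stable and unstable subspaces $E^s,E^u\subset\RR^m$. We call a hyperplane $H\supset E^s$ \emph{thin} if
$$
\widehat H:=\Cl\bigcup_{t\ge0}A^tH\ne\RR^m.
$$
A \emph{cross-section} of an invariant manifold at a point $y$ is a $C^1$ disk through $y$ that has codimension one in the manifold and is transverse to the flow.
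\medskip

{\bf Lemma 3. }{\em Let $p,q\in\Per(X)$ be hyperbolic, and let $X$ be linear at $p$. Let $y\in E^s\setminus\{0\}$ lie on $W^u(q)$ and satisfy $|A^ty|\le a/2$ for $t\ge0$. If a cross-section $D\subset V$ of $W^u(q)$ at $y$ lies in a thin hyperplane $H$, then $X\notin\OrientSh$.}
\medskip

{\em Proof.} The set $\widehat H$ is invariant under dilations and under translations by $E^s$. So it misses a vector $v\in E^u$ with $|A^{-t}v|\le a/2$ for $t\ge0$. Put
$$
g_k(t)=\begin{cases}\phi(t,y),&t\le0,\\ \phi(t,y+A^{-k}v),&t>0.\end{cases}
$$
By (L2), $g_k$ reaches $A^ky+v$ at some time $T_k>0$, and on $[0,T_k]$ it stays in a fixed compact subset of $U$. Suppose that $X\in\OrientSh$. Then $g_k$ is shadowed, with error tending to zero, by some $\phi(h_k(t),x_k)$ with $h_k(0)=0$. In particular,
$$
x_k\to y,\qquad z_k:=\phi(h_k(T_k),x_k)\to v,
$$
and the arc from $x_k$ to $z_k$ lies in $U$.

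Fix a large $T$. For $t\le-T$ the shadowing trajectory stays near $q$, so the points $\phi(t,x_k)$ with $t\le h_k(-T)$ lie on $W^u_{loc}(q)$. Moreover, $h_k(-T)\ge-T-1$. Otherwise, along a subsequence, $h_k(t_k)=-T-1$ with $t_k\to t_*\in[-T,0]$. This gives $\phi(-T-1,y)=\phi(t_*,y)$, which is impossible for $y\in W^s(p)\setminus p$.

Thus $x_k\to y$ inside the embedded manifold $\phi(T+1,W^u_{loc}(q))$. After time shifts tending to zero, we may assume that $x_k\in D\subset H$ and $z_k\in V$. Since $y\ne v$, the point $z_k$ still comes after $x_k$. Now (L1) gives $z_k\in\widehat H$, so $v\in\widehat H$, a contradiction. \qed
\medskip

{\bf Lemma 4. }{\em Let $p$ be hyperbolic, with $E^u\ne0$, and let its matrix have simple eigenvalues. Assume one of the following:

{\rm(a)} $p$ is a rest point, and the least positive real part of an eigenvalue is attained by a real eigenvalue;

{\rm(b)} $p$ is a closed trajectory, and the arguments of all eigenvalues are rational multiples of $\pi$.

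\noindent Then the thin hyperplanes are dense among the hyperplanes containing $E^s$.}
\medskip

{\em Proof.} Let $\rho$ be the least modulus of an eigenvalue of $A^1|_{E^u}$. By diagonalizability, the operators $R_t=\rho^tA^{-t}|_{E^u}$, $t\ge0$, are uniformly bounded. There is a vector $e\ne0$ for which the set $\{R_te:t\ge0\}$ is finite. In case (a), take an eigenvector of the indicated real eigenvalue. In case (b), take a vector in the invariant line or plane of an eigenvalue of modulus $\rho$.

The linear functionals $\ell$ on $E^u$ with $c:=\min_{t\geq 0}|\ell(R_te)|>0$ are therefore dense. For such an $\ell$, let $H=E^s\oplus\ker\ell$. If $x\in A^tH$ has unstable component $x^u$, then $\ell(R_tx^u)=0$, and so
$$
c\le|\ell(R_t(e-x^u))|\le \mathrm{const}\,|e-x^u|.
$$
Hence $e\notin\widehat H$. \qed
\medskip

We can now prove (\ref{goal}). Let $X\in\Int^1(\OrientSh\setminus\Bb)$. By Lemma 2, all elements of $\Per(X)$ are hyperbolic. Suppose that $W^u(q)$ and $W^s(p)$ are nontransverse at a point $r$, where $p=q$ is allowed. Then $r\notin p\cup q$, and both manifolds have dimension less than $n$. We shall construct fields $Y_k\to X$ outside $\OrientSh\setminus\Bb$.
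\medskip

{\em Step 1: the eigenvalues.} Take $X_k\to X$ linear at $p$ and at $q$, with simple eigenvalues. Arrange that at a rest point only conjugate eigenvalues share a real part, and that at a closed trajectory all arguments are rational multiples of $\pi$. Time reversal preserves $\OrientSh$ and $\Bb$ and exchanges the roles of $p$ and $q$. After passing to a subsequence and possibly reversing time, we therefore have one of the following for all $k$:

(I) Lemma 4 applies to $X_k$ at $p$;

(II) $p$ and $q$ are rest points of $X_k$ that satisfy conditions (1) and (2) in the definition of $\Bb$.
\medskip

{\em Step 2: the hyperplane.} Choose $\Sigma$ centered at $r$ and $\tau$ as in Lemma 1, so that the box $\phi([0,\tau]\times\Sigma)$ misses $p\cup q$ and is crossed by $O(r)$ only once. Let $D,S\subset\Sigma$ be cross-sections of $W^u(q)$ and $W^s(p)$ at $r$. By nontransversality, some hyperplane $K\subset\RR^{n-1}$ contains $T_rD+T_rS$.

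The corresponding manifolds of $X_k$ have cross-sections $D_k,S_k\subset\Sigma$ at points $r_k,s_k\to r$, with tangent spaces converging to $T_rD$ and $T_rS$. The negative semitrajectory of $r_k$ and the positive semitrajectory of $s_k$ follow $O(r)$ for a bounded time and then remain in small local invariant manifolds of $q$ and $p$. So they never return to $Q_k$ after leaving it. The same holds for the negative semitrajectories of points of $D_k$ near $r_k$.

For $X_k$, choose $U$ disjoint from $Q_k$ and $a$ as in (L1), (L2), and let $E^s_k$ be the stable subspace at $p$. Follow the trajectory of $s_k$ to a point $y_k\in E^s_k$ whose forward $A$-orbit lies in $\{|x|\le a/2\}$. Let $F_k:(\Sigma,s_k)\to(V,y_k)$ be the germ of the transition along $X_k$-trajectories: a fixed-time map if $p$ is a rest point, and a Poincar\'e map otherwise. Its derivative induces an isomorphism
$$
\RR^{n-1}/T_{s_k}S_k\longrightarrow\RR^m/E^s_k,
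$$
because both quotients are normal spaces of the stable manifold of $p$. Pulling back is thus a homeomorphism between the hyperplanes containing $E^s_k$ and those containing $T_{s_k}S_k$.

Since $T_{s_k}S_k\to T_rS\subset K$, we can choose hyperplanes $H_k\supset E^s_k$ such that the tangent planes of the hypersurfaces $F_k^{-1}(H_k)$ at $s_k$ converge to $K$. In case (I), Lemma 4 lets us choose them thin.
\medskip

{\em Step 3: the perturbation.} Use linear coordinates $(\xi,\zeta)\in K\times\RR$ on $\Sigma$. Near $0$, the hypersurface $F_k^{-1}(H_k)-s_k$ is a graph $\zeta=\gamma_k(\xi)$. The disk $D_k-r_k$ is a graph over $T_rD\subset K$, so it lies in a graph $\zeta=\psi_k(\xi)$, with $\psi_k$ constant along a complement of $T_rD$ in $K$. Both functions vanish at $0$, and their derivatives at $0$ tend to zero. The germs
$$
f_k\bigl(r_k+(\xi,\zeta)\bigr)=s_k+\bigl(\xi,\ \zeta-\psi_k(\xi)+\gamma_k(\xi)\bigr)
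$$
satisfy the assumptions of Lemma 1 and send $D_k$ into $F_k^{-1}(H_k)$. Let $Y_k\to X$ be the fields given by that lemma. They agree with $X_k$ in $U$ and near $q$. Since the semitrajectories in Step 2 do not return to $Q_k$, the germ
$$
F_k(f_k(D_k))\subset H_k
$$
is a cross-section at $y_k$ of the unstable manifold of $q$ for $Y_k$.

In case (I), $Y_k\notin\OrientSh$ by Lemma 3. In case (II), $H_k$ contains this cross-section and the space $E^s_k$, which contains the vector $Y_k(y_k)$. So $H_k$ contains the tangent spaces of both $W^u(q)$ and $W^s(p)$ at $y_k$, and $Y_k\in\Bb$. Either conclusion contradicts $X\in\Int^1(\OrientSh\setminus\Bb)$. Theorem 1 is proved.

\section{Proof of Theorem 2}

In the Appendix, we construct a smooth field $X^*$ and a smooth function $L:S^2\times S^2\to[-1,2]$ with the following properties.

\begin{enumerate}
\item[(F1)] $X^*$ has four rest points $u,q,p,s$, all hyperbolic. They are critical points of $L$ with values $2,1,0,-1$, and $X^*L\le-c\,\dist(\cdot,\{u,q,p,s\})^2$ for some $c>0$.
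\item[(F2)] In suitable complex coordinates near $p$, the field $X^*$ is $\dot z=-z$, $\dot w=(1+i)w$. The field $-X^*$ has the same form near $q$.
\item[(F3)] In the level $N=\{L=1/2\}$, the circles $C_p=W^s(p)\cap N$ and $C_q=W^u(q)\cap N$ intersect, but they are nowhere tangent to each other.
\end{enumerate}

Two invariant surfaces in a four-manifold cannot be transverse along a common trajectory, so $X^*\in\Bb$. We show that every $X$ sufficiently close to $X^*$ belongs to $\OrientSh$.

Conjugating by a diffeomorphism $C^2$-close to the identity, we may assume that $X$ vanishes at $u,q,p,s$. Both $X-X^*$ and $dL$ vanish there, so (F1) gives $XL<0$ at all other points. The circles $C_p$ and $C_q$ of $X$ may be disjoint, but they are still nowhere tangent.

A \emph{broken trajectory} is a compact connected invariant set on which $L$ is injective. Every nonconstant trajectory joins two rest points. Hence a broken trajectory is either a rest point or an arc made of trajectories joined at rest points. Limits of sets below are Hausdorff limits.
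\medskip

{\bf Lemma 5. }{\em Let $g_k$ be $d_k$-pseudotrajectories with $d_k\to0$ and $\Cl g_k(\RR)\to K$. Then $K$ is a broken trajectory. If also $\Cl O(x_k)\to K$, then there are reparametrizations $h_k$ with}
$$
\sup_{t}\,\dist(g_k(t),\phi(h_k(t),x_k))\to0.
$$

{\em Proof.} If $g_k(t_k)\to x$, then $g_k(t_k+t)\to\phi(t,x)$ uniformly for bounded $t$. Hence $K$ is invariant. It is connected because
\begin{equation}\label{step}
\dist(g_k(t+t'),g_k(t))\le d_k+t'\max|X|,\quad t'\in[0,1].
\end{equation}
We claim that, along any subsequence,
\begin{equation}\label{mon}
t_k\le t_k',\ \ g_k(t_k)\to x,\ \ g_k(t_k')\to y
\quad\Longrightarrow\quad y=x\ \text{ or }\ L(y)<L(x).
\end{equation}
This is clear if $t_k'-t_k$ has a bounded subsequence, so let $t_k'-t_k\to\infty$. For a regular value $c$, we have $L<c$ on the compact set $\phi([1,2]\times\{L\le c\})$. By induction, for large $k$, the inequality $L(g_k(t))\le c$ implies $L(g_k(t'))\le c$ for all $t'\ge t+1$. Applying this at the times $t_k+1$ and $t_k'-1$, with any regular $c>L(\phi(1,x))$, we obtain
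$$
L(y)\le L(\phi(-1,y))\le L(\phi(1,x))\le L(x).
$$
If $L(y)=L(x)$, then $x$ and $y$ are rest points on the same level, so $x=y$. This proves (\ref{mon}), and (\ref{mon}) shows that $L$ is injective on $K$.

The second assertion is trivial if $K$ is a point, so assume that it is not. Put
$$
m_k(t)=\inf_{t'\le t}L(g_k(t')),\qquad
\lambda_k(t)=k\int_t^{t+1/k}m_k(t')\,dt'-\frac{\arctan t}{k}.
$$
The function $\lambda_k$ is continuous and strictly decreasing. By (\ref{mon}) and compactness, $m_k-L\circ g_k\to0$ uniformly. By (\ref{step}), the same holds for $\lambda_k-L\circ g_k$. The open intervals $\lambda_k(\RR)$ and $L(O(x_k))$ both converge to $L(K)$. Composing $\lambda_k$ with affine maps tending to the identity, we make these intervals equal. The equation
$$
L(\phi(h_k(t),x_k))=\lambda_k(t)
$$
then defines a reparametrization $h_k$. For any times $t_k$, every limit of the pairs $(g_k(t_k),\phi(h_k(t_k),x_k))$ consists of two points of $K$ on the same level of $L$. These points coincide, which proves the lemma. \qed
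\medskip

Next we describe the passage near $p$, using the coordinate $\omega$ introduced in \cite{PT}. Scale the coordinates in (F2) so that they cover $W=\{|z|\le1,\ |w|\le2\}$. In $W$,
$$
X=(-z+X_1,\ (1+i)w+X_2)
$$
with $X_1$ and $X_2$ small in $C^1$. The points whose positive (negative) semitrajectories stay in $W$ form a graph $w=G_s(z)$ (respectively, $z=G_u(w)$), where $G_s$ and $G_u$ are small in $C^1$. Put $\omega=w-G_s(z)$. The function
$$
\dot\omega=(1+i)w+X_2-DG_s(z)(-z+X_1)
$$
vanishes where $\omega=0$, and its derivative in $w$ is close to multiplication by $1+i$. Hence $|\dot\omega-(1+i)\omega|\le|\omega|/2$. So both $\log|\omega|$ and $\arg\omega$ grow at rates between $1/2$ and $3/2$.

The field points into $W$ along $|z|=1$. Therefore the trajectory of any $y\in W$ with $0<|\omega(y)|<1$ reaches $\{|\omega|=1\}$ inside $W$, at a point $e(y)$. The time this takes and the increment of $\arg\omega$ are continuous in $y$, and both tend to $+\infty$ as $\omega(y)\to0$.

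Every trajectory leaving $p$ contains a point of the unstable graph at which $\omega=e^{i\alpha}$; we call $\alpha$ its \emph{angle}. We claim that
\begin{equation}\label{exit}
\text{if $\omega(y_k)\to0$ and $\omega(e(y_k))=e^{i\alpha}$, then $e(y_k)$ converges to this point.}
\end{equation}
Indeed, the negative semitrajectory of any limit point of $e(y_k)$ stays in $W$, and $\omega$ is injective on the unstable graph. All of this also applies to $-X$ near $q$.
\medskip

{\bf Lemma 6. }{\em Every broken trajectory $K$ is a limit of sets $\Cl O(x_k)$.}
\medskip

{\em Proof.} Call a rest point a \emph{break} if it is an interior point of the arc $K$. Only $p$ and $q$ can be breaks. If there is no break, then $K$ is the closure of one trajectory. Otherwise, $K$ meets $N$ at a single point $x$. Its nonconstant trajectories are $O(x)$, one leaving $p$ with some angle $\alpha_p$ if $p$ is a break, and one entering $q$ with some angle $\alpha_q$ if $q$ is a break.

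It suffices to find trajectories $O(x_k)$ with $L(O(x_k))\subset L(K)$ that approach a point of each of these trajectories. Then any limit $K'$ of a subsequence of $\Cl O(x_k)$ contains $K$ and has $L(K')=L(K)$. By Lemma 5, $L$ is injective on $K'$, so $K'=K$.

In a chart of $N$ centered at $x$, choose $C^1$ curves $c_p,c_q$ with $c_p(0)=c_q(0)=0$ and linearly independent tangent vectors at $0$. Let $c_p$ run along $C_p$ if $x\in C_p$, and let $c_q$ run along $C_q$ if $x\in C_q$. For small $\kappa>0$, put
$$
\Pi(a,b)=c_q(a)+c_p(b),\quad a,b\in[0,\kappa].
$$

Suppose that $p$ is a break. Then $x\in C_p$, and we fix $T$ such that $\phi(T,x)$ is an interior point of the stable graph. The $C^1$ function $\omega(\phi(T,\Pi(a,b)))$ vanishes for $a=0$. Its derivative in $a$ at the origin is nonzero, because $c_q'(0)$ is not tangent to $W^s(p)$. So this function equals $a\,\zeta(a,b)$, where $\zeta$ is continuous and nonzero on the square. It follows that the exit angle $\arg\omega(e(\phi(T,\Pi(a,b))))$ has a continuous branch $\theta_p(a,b)$, $a>0$, with
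$$
\theta_p(a,b)\to+\infty\quad\text{as }a\to0,\text{ uniformly in }b.
$$
If $q$ is a break, the field $-X$ gives in the same way a function $\theta_q(a,b)$, $b>0$, that tends to $+\infty$ as $b\to0$, uniformly in $a$.

Let $p$ be the only break (the case of $q$ is symmetric). Choose $a_k\to0$ with $\theta_p(a_k,0)\equiv\alpha_p\pmod{2\pi}$ and put $x_k=c_q(a_k)$. Either $L(K)=[-1,2]$, or $K$ starts at $q$ and $x_k\in C_q$. In both cases $L(O(x_k))\subset L(K)$, and (\ref{exit}) completes the argument.

Let both $p$ and $q$ be breaks, so that $L(K)=[-1,2]$. Adding multiples of $2\pi$ to the angles and then taking $\kappa'\in(0,\kappa)$ small, we get
$$
\theta_p(\kappa,\cdot)<\alpha_p<\theta_p(\kappa',\cdot),\qquad
\theta_q(\cdot,\kappa)<\alpha_q<\theta_q(\cdot,\kappa').
$$
By the Poincar\'e--Miranda theorem \cite{Kul}, two continuous functions on a square have a common zero if the first has opposite signs on the vertical sides and the second has opposite signs on the horizontal sides. Hence $\theta_p=\alpha_p$ and $\theta_q=\alpha_q$ at some $(a,b)\in[\kappa',\kappa]^2$. By (\ref{exit}), the points $\Pi(a,b)$ obtained for $\kappa=1/k$ are the required points $x_k$. \qed
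\medskip

If $X\notin\OrientSh$, then for some $\ep>0$ there are $1/k$-pseudotrajectories $g_k$ none of which is $\ep$-shadowed. A subsequence of the sets $\Cl g_k(\RR)$ converges, and Lemmas 5 and 6 give a contradiction. Theorem 2 is proved.

\section{Appendix: Construction of the vector field $X^*$}

On the product of two Riemann spheres, let $X^0$ be the field $\dot z=-z$, $\dot w=(1+i)w$, and put
$$
L=2\mu(z)-\mu(w),\qquad \mu(z)=\frac{|z|^2}{1+|z|^2}.
$$
The rest points are $u=(\infty,0)$, $q=(\infty,\infty)$, $p=(0,0)$, and $s=(0,\infty)$, and
$$
X^0L=-\frac{4|z|^2}{(1+|z|^2)^2}-\frac{2|w|^2}{(1+|w|^2)^2}.
$$
Thus $X^0$ satisfies (F1) and (F2), with coordinates $1/z$, $1/w$ at $q$.

On $N$ we have $\mu(z)=1/4+\mu(w)/2\in[1/4,3/4]$. So the coordinates $\vartheta=\arg z$ and $w$ identify $N$ with $S^1\times S^2$, and $C_p=\{w=0\}$, $C_q=\{w=\infty\}$. Rotate the $w$-sphere so that $\infty$ goes to $0$, and then apply the translations $w\mapsto w+t(e^{i\vartheta}-1)$, $t\in[0,1]$. This isotopy of $N$ carries $C_q$ to the circle $\{w=e^{i\vartheta}-1\}$, which meets $C_p$ only at $\vartheta=0$ and is not tangent to it.

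We insert the isotopy into the flow by the usual device of Morse theory \cite[Sec.~4]{Mil}. The trajectories of $X^0$ identify the layer $\{1/2\le L\le3/4\}$ with $N\times[1/2,3/4]$, and there $X^0=-\nu\,\partial/\partial L$ with a function $\nu>0$. Let $Z_L$ be smooth fields on $N$ that generate the isotopy as $L$ decreases from $3/4$ to $1/2$ and vanish for $L$ near these two values. Put $X^*=X^0+\nu Z_L$ in the layer and $X^*=X^0$ elsewhere. Then $X^*L=X^0L$, so (F1) and (F2) persist. The circle $C_p$ is unchanged, while $C_q$ becomes $\{w=e^{i\vartheta}-1\}$. This gives (F3).

\end{document}
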